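\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\act}{\curvearrowright}

\begin{document}
\title{Large-scale geometry of $\LL^1$ full groups:\\ A counterexample to the maximality conjecture}
\author{Claude}
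\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\LL^1$ full group of a measure-preserving action of a finitely generated group is a Polish group whose norm records how far the average point is moved. Le Ma\^itre conjectured that this norm is always maximal in the sense of Rosendal, so that it plays the role of a word norm. We disprove the conjecture by constructing a free ergodic action of the free group of rank two whose $\LL^1$ full group is not even locally bounded. This group has no canonical quasi-isometry type at all.

On the other hand, we prove the conjecture for every action with spectral gap. We also show that the derived $\LL^1$ full group, whose norm is known to be maximal for amenable actions, can fail to be locally bounded for a free action with spectral gap.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group with a finite generating set $S$, acting by measure-preserving transformations on a standard atomless probability space $(X,\mu)$. Each orbit carries the path metric $d$ of its Schreier graph. The \emph{$\LL^1$ full group} $[\Gamma\act X]_1$, introduced by Le Ma\^itre~\cite{LM1}, consists of the measure-preserving bijections $T$ of $X$ that preserve the orbits and satisfy
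\[
  \|T\| = \int_X d(x,Tx)\,d\mu(x) < \infty .
\]
This \emph{$\LL^1$ norm} makes it a Polish group. The closure of its commutator subgroup is the \emph{derived $\LL^1$ full group} $[\Gamma\act X]_1'$. Both definitions make sense for any \emph{graphing}, that is, any countable family of measure-preserving partial bijections in place of $S$.

A geometric group theorist will want to know whether the large-scale geometry of this norm belongs to the topological group, or only to the way we have described it. Rosendal~\cite{Rosendal} makes the question precise. A compatible norm is \emph{maximal} if it dominates every continuous length function up to multiplicative and additive constants. Any two maximal norms are quasi-isometric, so a group that has one has a canonical quasi-isometry type. The word norm of a finitely generated group is the model example.

Le Ma\^itre proved that the $\LL^1$ norm is maximal on the derived $\LL^1$ full group of an amenable graphing~\cite[Section 6.2]{LM2}. Le Ma\^itre and Slutsky extended this to aperiodic actions of locally compact amenable groups, and proved maximality on the whole $\LL^1$ full group of a measure-preserving action of $\R$~\cite{LMS}. The introduction of~\cite{LM2} conjectures that \emph{the $\LL^1$ norm on the $\LL^1$ full group of every graphing is maximal.}

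We show that the conjecture is false, and that a better choice of norm cannot repair it. A Polish group is \emph{locally bounded} if some identity neighborhood is bounded for every continuous length function. A group with a maximal norm is locally bounded, and so is a group generated by a coarsely bounded set.

\begin{customthm}{A}\label{thm:A}
There is a free ergodic action of the free group $\F_2$ whose $\LL^1$ full group is not locally bounded. In particular, this group is not generated by a coarsely bounded set, and neither the $\LL^1$ norm nor any other compatible norm on it is maximal.
\end{customthm}

Non-amenability alone is not to blame. Recall that an action has \emph{spectral gap} if there is $c>0$ such that $\max_{s\in S}\|s\cdot f-f\|_2\ge c\|f\|_2$ for every $f\in\LL^2(X)$ of mean zero. Examples include Bernoulli shifts of non-amenable groups (see~\cite{KT}) and all ergodic actions of Kazhdan groups.

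\begin{customthm}{B}\label{thm:B}
If an action of a finitely generated group has spectral gap, then the $\LL^1$ norm on its $\LL^1$ full group is maximal.
\end{customthm}

The obstruction in Theorem~\ref{thm:A} lives in an abelian quotient, so one might hope to save the conjecture by passing to the derived group, where the amenable theorem holds. This fails too, for a different reason.

\begin{customthm}{C}\label{thm:C}
There is a free ergodic action of a finitely generated group that has spectral gap and whose derived $\LL^1$ full group is not locally bounded.
\end{customthm}

Thus amenability cannot be dropped from the theorems of~\cite{LM2,LMS} on derived groups. In the example of Theorem~\ref{thm:C} the whole $\LL^1$ full group does have a quasi-isometry type, by Theorem~\ref{thm:B}, while its derived group does not.

Both counterexamples are detected by \emph{flows}. If we join each point $x$ to $Tx$ by a path and count signed edge crossings, we obtain an integer flow on the Schreier graph. This is a version of the index map of~\cite{LM1}. For Theorem~\ref{thm:A} we arrange that there are very few flows, among them infinitely many indivisible ones of each approximate size. The way we eliminate unwanted flows, by adjoining potential functions, comes from Kun's construction of treeings without measurable perfect matchings~\cite{Kun}. Here we must preserve an infinite family of flows while eliminating all the others, and we do so by a Baire category argument. For Theorem~\ref{thm:C} we use small cancellation theory and a form of Bowen's entropy inequality~\cite{Bowen} to find short flows that bound, but that are not sums of a few shorter flows that bound.

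Two related questions from~\cite{LM2} are not addressed here: the quasi-isometry classification of those $\LL^1$ full groups that do have a maximal norm, and whether abstract isomorphisms between $\LL^1$ full groups of arbitrary ergodic graphings are quasi-isometries for the $\LL^1$ norms.

\section{Coarsely bounded subsets and maximal norms}

A \emph{length function} on a group $G$ is a function $\ell\colon G\to[0,\infty)$ satisfying $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. A subset of a Polish group is \emph{coarsely bounded} if every continuous length function is bounded on it. A compatible norm $\|\cdot\|$ is maximal if for each continuous length function $\ell$ there is $K$ with $\ell\le K\|\cdot\|+K$. Balls for a maximal norm are therefore coarsely bounded. A Polish group generated by a coarsely bounded set is also locally bounded; see~\cite{Rosendal} or~\cite[Lemma 3]{BDHL}.

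We will test coarse boundedness with Rosendal's criterion.

\begin{lem}[Proposition 2.15 of~\cite{Rosendal}]\label{lem:criterion}
A subset $A$ of a Polish group $G$ is coarsely bounded if and only if for every identity neighborhood $U$ there are a finite set $F\subset G$ and $N\in\N$ such that each element of $A$ is a product of at most $N$ elements of $F\cup U$.
\end{lem}

The following consequence is the mechanism behind~\cite[Lemma 7]{BDHL}, which is used there to rule out bounded generation for certain homeomorphism groups.

\begin{lem}\label{lem:chain}
If a Polish group is the union of open subgroups $H_1\le H_2\le\cdots$, then each coarsely bounded subset lies in some $H_k$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:criterion} with $U=H_1$, and choose $k$ with $F\subset H_k$.
\end{proof}

We now prove the positive result. The point of spectral gap is that it lets us match small sets cheaply. Here and below we ignore null sets.

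\begin{lem}\label{lem:matching}
Suppose that $\Gamma\act X$ has spectral gap. There is a function $\eta$ with $\eta(\delta)\to0$ as $\delta\to0$ such that, whenever $\mu(A)=\mu(B)\le\delta$, there is a measure-preserving bijection $\varphi\colon A\to B$ with $\int_A d(x,\varphi x)\,d\mu\le\eta(\delta)$.
\end{lem}

\begin{proof}
Applying spectral gap to $1_C-\mu(C)$ gives $\kappa>0$ such that the $1$-neighborhood of any set $C$ of measure at most $1/2$ has measure at least $(1+\kappa)\mu(C)$.

List the elements of $\Gamma$ in order of nondecreasing word length. When we reach $\gamma$, match $x\in A$ with $\gamma x\in B$ whenever both are still unmatched. Let $A_r$ and $B_r$ be the sets left unmatched once all elements of length at most $2r$ have been used. They have equal measure and disjoint $r$-neighborhoods. One of these neighborhoods has measure at most $1/2$, so $\mu(A_r)\le(1+\kappa)^{-r}$. Hence almost every point is eventually matched, and the total cost is at most
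\[
  \eta(\delta)=2\sum_{r\ge0}\min\{\delta,(1+\kappa)^{-r}\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $\epsilon>0$ and $T\in[\Gamma\act X]_1$, and put $N=\lfloor2\|T\|/\epsilon\rfloor+1$. We will write $T$ as a product of $N+1$ elements of norm less than $\epsilon$. This suffices: a continuous length function $\ell$ is at most $1$ on some ball of radius $\epsilon$, and then $\ell(T)\le2\|T\|/\epsilon+2$.

Given $\delta>0$, the Rokhlin lemma provides a set $M$ of measure less than $\delta$ meeting every infinite $T$-orbit. Cut each orbit between $x$ and $Tx$ for all $x\in M$. By recurrence the resulting pieces are finite, so the measurable unions of pieces form an atomless $\sigma$-algebra. We may thus partition $X$ into unions of pieces $X_1,\dots,X_N$ with $\int_{X_i}d(x,Tx)\,d\mu=\|T\|/N$.

The sets $X_i\cap M$ and $X_i\setminus T(X_i\setminus M)$ have the same measure. Let $\varphi_i$ be a matching between them as in Lemma~\ref{lem:matching}. Define $T_i$ to be $T$ on $X_i\setminus M$, to be $\varphi_i$ on $X_i\cap M$, and to be the identity outside $X_i$. Then
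\[
  \|T_i\|\le\frac{\|T\|}{N}+\eta(\delta),
  \qquad
  \|T(T_1\cdots T_N)^{-1}\|\le\int_M d(x,Tx)\,d\mu+N\eta(\delta).
\]
All of these are less than $\epsilon$ when $\delta$ is small.
\end{proof}

\section{Routes and flows}\label{sec:flows}

In this section the action $\Gamma\act X$ is free, and we write $G=[\Gamma\act X]_1$. Let $\F$ be the free group on $S$ and let $\mathcal{N}$ be the kernel of $\F\to\Gamma$. The space of \emph{edges} is $X\times S$, with the product of $\mu$ and counting measure, and the edge $(x,s)$ runs from $x$ to $sx$.

\begin{DEF}
A \emph{flow} is a function $z\in\LL^1(X\times S)$ such that
\[
  \sum_{s\in S}z(x,s)=\sum_{s\in S}z(s^{-1}x,s)\quad\text{for almost every }x.
\]
The \emph{gradient} of a function $u$ on $X$ is $\nabla u(x,s)=u(sx)-u(x)$.
\end{DEF}

If $z$ is a flow and $\nabla u$ is bounded, then
\begin{equation}\label{eq:orth}
  \int z\,\nabla u=0.
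\end{equation}
For bounded $u$ this is a change of variables. The general case follows by truncating $u$ and using dominated convergence.

A word $w\in\F$, read from right to left, traces a path from $x$ to $wx$. To keep track of the edges it crosses we use the Fox derivatives $\partial_s\colon\F\to\Z\Gamma$, determined by
\[
  \partial_s s=1,\qquad \partial_s s'=0\ \ (s'\in S\setminus\{s\}),\qquad
  \partial_s(uv)=(\partial_su)v+\partial_sv .
\]
The ring $\Z\Gamma$ acts on functions by $(\gamma\cdot y)(x)=y(\gamma^{-1}x)$. For $y\in\LL^1(X,\Z)$, let $\partial w\cdot y$ be the function on edges whose $s$-coordinate is $\partial_sw\cdot y$. It describes sending $y(x)$ units along the path traced by $w$ from each $x$, and its norm is at most $|w|\,\|y\|_1$.

\begin{DEF}
A \emph{route} is a measurable map $c\colon X\to\F$ of finite \emph{length} $\int|c(x)|\,d\mu$ such that $T_c(x)=c(x)x$ is a bijection. It is \emph{closed} if $T_c$ is the identity. We set
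\[
  J(c)=\sum_{w\in\F}\partial w\cdot1_{\{c=w\}} .
\]
\end{DEF}

Routes form a group under the product $(cc')(x)=c(T_{c'}x)c'(x)$, length is a length function on this group, and $c\mapsto T_c$ is a homomorphism onto $G$. Every $T\in G$ has a route of length $\|T\|$. Let $\cB$ be the closed subgroup of $\LL^1(X\times S,\Z)$ generated by the functions $\partial r\cdot y$ with $r\in\mathcal{N}$ and $y\in\LL^1(X,\Z)$.

\begin{lem}\label{lem:J}
The map $J$ is a homomorphism from routes to integer flows, and $\|J(c)\|_1$ is at most the length of $c$. If $T_c\in[\Gamma\act X]_1'$, then $J(c)\in\cB$.
\end{lem}

\begin{proof}
The norm bound is immediate. The identity $\sum_s(s-1)\partial_sw=w-1$ shows that inflow minus outflow for $J(c)$ is $\sum_w(w-1)\cdot1_{\{c=w\}}$. This vanishes because $T_c$ is a bijection.

For routes $c$ and $c'$, let $P_{u,v}$ be the set where $c'(x)=v$ and $c(T_{c'}x)=u$. Then $\sum_v v\cdot1_{P_{u,v}}=1_{\{c=u\}}$, so
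\[
  J(cc')=\sum_{u,v}\big(\partial u\cdot(v\cdot1_{P_{u,v}})+\partial v\cdot1_{P_{u,v}}\big)=J(c)+J(c').
\]

By freeness a closed route takes values in $\mathcal{N}$, so its flow lies in $\cB$. Hence $J$ induces a homomorphism from $G$ to the Hausdorff abelian group $\LL^1(X\times S,\Z)/\cB$. It is continuous by the norm bound, so it kills the closure of the commutator subgroup.
\end{proof}

\section{Examples: Actions of the Free Group with Few Flows}

Throughout this section $\Gamma=\F_2$ and $S=\{a,b\}$. For a free action every $T\in G$ has exactly one route, so $J$ is a homomorphism on $G$ with $\|J(T)\|_1\le\|T\|$. We will deduce Theorem~\ref{thm:A} from the following.

\begin{prop}\label{prop:few}
There are a free ergodic action of $\F_2$ and nonzero integer flows $\zeta_1,\zeta_2,\dots$ with disjoint supports such that the following hold.
\begin{enumerate}[(i)]
\item For each $s\in S$, the $s$-edges on which all $\zeta_n$ vanish have positive measure.
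\item Every integer flow has the form $z(x,s)=\lambda_s+\sum_n\lambda_n\zeta_n(x,s)$, where $\lambda_a,\lambda_b,\lambda_1,\lambda_2,\dots$ are integers.
\item For each $j\ge1$ there are infinitely many $n$ with $2^{-j}<\|\zeta_n\|_1<2^{1-j}$.
\end{enumerate}
\end{prop}

The proof has three steps. We first introduce a space of actions that carry flows $\zeta_n$ along with a supply of potential functions. We then show that for a generic such action the potentials are plentiful. Finally we use~\eqref{eq:orth} to identify all the flows.

\subsection{Labelled Actions}

Let $e_1,e_2,\dots$ be the standard basis of $\bigoplus_{n\ge1}\Z$, and give the set
\[
  \sA=\{pe_n : n\ge1,\ p\in\Z,\ |p|\le n\}
\]
the discrete topology. A \emph{labelled action} is a measure-preserving action of $\F_2$ on a probability space, not necessarily free or atomless, together with
\begin{itemize}
\item an edge labelling $\zeta$ with values in $\sA$ such that $\zeta(a^{-1}x,a)+\zeta(b^{-1}x,b)=\zeta(x,a)+\zeta(x,b)$ for all $x$, and
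\item real-valued functions $u_1,u_2,\dots$, called \emph{potentials}, with $|\nabla u_m|\le1$.
\end{itemize}
The coordinates $\zeta_n$ of $\zeta$ are then bounded integer flows with disjoint supports.

Let $\Xi\subset(\sA^2\times\R^\N)^{\F_2}$ be the closed set of all labellings of the Cayley graph of $\F_2$ that satisfy these two conditions, with the action $(g\xi)(h)=\xi(hg)$. Reading the labels along orbits turns each labelled action into an invariant probability measure on $\Xi$. Conversely, each such measure is a labelled action, with $\zeta$ and the $u_m$ read off at the identity. Let $\cM$ be the Polish space of these measures with the weak topology.

Call a function on $\Xi$ \emph{local} if it depends on only finitely many vertices and finitely many potentials. The topology of $\cM$ is generated by the integrals of bounded continuous local functions. Fix a countable family $\mathcal{F}$ of continuous local functions $\Xi\to[0,1]$ that contains $1$, is closed under products, and generates the Borel $\sigma$-algebra. By the monotone class theorem, a finite signed measure annihilating $\mathcal{F}$ is zero.

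Say that $\nu\in\cM$ has \emph{size at most $M$} if, almost surely, $\zeta_n=0$ and $u_n=0$ for all $n>M$, and $|u_m|\le M$ for all $m$. Measures of finite size are dense. Indeed, we may erase the $\zeta_n$ and $u_n$ with $n>M$ and truncate the other potentials at $\pm M$. As $M\to\infty$, these equivariant maps $\Xi\to\Xi$ converge pointwise to the identity.

\subsection{Generic Properties}

A \emph{pattern} is a quadruple $(\alpha,\beta;\alpha',\beta')$ in $\sA$ with $\alpha+\beta=\alpha'+\beta'$. It \emph{occurs} at $x$ if the incoming $a$-edge and $b$-edge at $x$ have labels $\alpha$ and $\beta$, and the outgoing ones have labels $\alpha'$ and $\beta'$.

\begin{lem}\label{lem:easygeneric}
For a comeagre set of $\nu\in\cM$, the action is free, every pattern occurs with positive probability, and condition (iii) of Proposition~\ref{prop:few} holds.
\end{lem}

\begin{proof}
We express each property as countably many dense open conditions.

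For $g\ne1$ and $k\ge1$, require that the open set $\{\xi: u_m(g\xi)\ne u_m(\xi)\text{ for some }m\}$ have measure greater than $1-1/k$. This condition is open. To achieve it within a given basic neighborhood, choose a potential $u_m$ on which the neighborhood does not depend, and replace it by independent uniform labels in $[0,1]$.

That a given pattern occurs with positive probability is also an open condition. Let $a$ and $b$ both exchange the points of a two-point space. Label the edges leaving one point by $\alpha,\beta$ and those leaving the other by $\alpha',\beta'$, and take all potentials zero. The pattern occurs in this labelled action, and we may add a small multiple of it to any $\nu$ by taking a convex combination.

Finally, for given $j$ and $k$, require that $2^{-j}<\|\zeta_n\|_1<2^{1-j}$ for some $n>k$. This is open, as $\zeta_n$ is bounded and continuous. Let $\nu$ have size at most $M$, and for $n>M$ let $\nu'$ be the one-point action with $a$-label $ne_n$, $b$-label $0$ and zero potentials. If $t=3\cdot2^{-j-1}/n$, then $\|\zeta_n\|_1=3\cdot2^{-j-1}$ for the measure $(1-t)\nu+t\nu'$. These measures converge to $\nu$ as $n\to\infty$.
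\end{proof}

We come to the main step. For $s\in S$ and $v\in\sA$, let $C_{s,v}$ be the clopen set $\{\xi:\zeta(\xi,s)=v\}$. Given also $f\in\mathcal{F}$ and $\nu\in\cM$, write $C=C_{s,v}$ and define a function on edges by
\[
  \omega_\nu(\xi,s)=1_C(\xi)\Big(\nu(C)f(\xi)-\int_Cf\,d\nu\Big),
  \qquad \omega_\nu(\xi,s')=0,
\]
where $s'$ is the other generator. Note that $|\omega_\nu|\le1$ and that $\omega_\nu$ has integral zero with respect to $\nu$.

\begin{lem}\label{lem:potential}
Fix $s$, $v$, $f$ and $\epsilon>0$. The set of $\nu\in\cM$ such that $\|\nabla u_m-\omega_\nu\|_{\LL^1(\nu)}<\epsilon$ for some $m$ is open and dense.
\end{lem}

\begin{proof}
The function $\omega_\nu$ is bounded and continuous, and it depends continuously on $\nu$ in the uniform norm. Openness follows.

For density, take $\nu$ of size at most $M$ and a basic neighborhood of $\nu$. Choose $m>M$ such that neither the neighborhood nor $f$ depends on $u_m$. Write $\omega=\omega_\nu(\cdot,s)$. For $N>2$, equip $W=\Xi\times[0,N]$ with the product of $\nu$ and Lebesgue measure, and set
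\[
  s'(\xi,h)=(s'\xi,h),\qquad s(\xi,h)=(s\xi,h+\omega(\xi)).
\]
The second map is only partially defined on $W$. The points of $W$ missing from its domain and from its range form the sets
\begin{align*}
  O^+&=\{(\xi,h):h+\omega(\xi)>N\}, & O^-&=\{(\xi,h):h+\omega(\xi)<0\},\\
  I^+&=\{(s\xi,h):h-\omega(\xi)>N\}, & I^-&=\{(s\xi,h):h-\omega(\xi)<0\}.
\end{align*}
Each has measure $\int\max(\omega,0)\,d\nu$ or $\int\max(-\omega,0)\,d\nu$. These two numbers are equal and at most $1$. Since $W$ is atomless, there is a measure-preserving bijection $\psi\colon O^+\cup O^-\to I^+\cup I^-$ carrying $O^\pm$ to $I^\pm$.

For each $x\in O^+\cup O^-$ adjoin $2M$ new points, and let $s$ run from $x$ through these points to $\psi(x)$. Let $s'$ fix the new points. We now have a measure-preserving action on a space of total mass between $N$ and $N+4M$, which we label as follows.

Edges leaving $(\xi,h)\in W$ inherit their labels from $\xi$. All $s$-edges along the new paths get the label $v$, and the new $s'$-loops get the label $0$. The function $\omega$ is supported on $C_{s,v}$, so the missing $s$-edges at $x$ and at $\psi(x)$ both had the label $v$. Thus inflow still equals outflow at every point. The potentials other than $u_m$ are inherited on $W$, and we set $u_m(\xi,h)=h$. Along each new path we interpolate all potentials linearly. Their values at the two ends differ by at most $2M$; for $u_m$ this is because both ends lie within $1$ of the same endpoint of $[0,N]$. So all gradients are bounded by $1$. After normalizing the measure, we obtain $\nu_N\in\cM$.

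If $h\in[r,N-r]$, then the labels in the ball of radius $r$ about $(\xi,h)$ agree with those about $\xi$, apart from $u_m$. Hence, as $N\to\infty$, the $\nu_N$-integral of any bounded local function not involving $u_m$ converges to its $\nu$-integral. It follows that $\nu_N$ eventually lies in the given neighborhood, and that $\omega_{\nu_N}\to\omega_\nu$ uniformly. Moreover $\nabla u_m=\omega_\nu$ outside a set of $\nu_N$-measure $O(1/N)$. Therefore $\|\nabla u_m-\omega_{\nu_N}\|_{\LL^1(\nu_N)}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
By the Baire category theorem there is a measure $\nu$ as in Lemma~\ref{lem:easygeneric} that satisfies the condition of Lemma~\ref{lem:potential} for all $s$, $v$, $f$ and $\epsilon$. The action on $(\Xi,\nu)$ is free, hence atomless, and (iii) holds. Since all patterns occur, each $C_{s,v}$ has positive measure. This gives (i) and shows that $\zeta_n\ne0$.

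Let $z$ be an integer flow. Each $\omega_\nu$ is a limit in measure of gradients bounded by $1$, so $\int z\,\omega_\nu=0$ by~\eqref{eq:orth}. For $C=C_{s,v}$ this says that
\[
  \int_C\Big(\nu(C)z(\xi,s)-\int_Cz(\cdot,s)\,d\nu\Big)f(\xi)\,d\nu(\xi)=0
  \quad\text{for all }f\in\mathcal{F}.
\]
Therefore $z(\cdot,s)$ is constant on $C$. So we may write $z(\xi,s)=\lambda_s+g_s(\zeta(\xi,s))$, where $\lambda_s\in\Z$ and $g_s\colon\sA\to\Z$ vanishes at $0$. As $z$ is a flow and every pattern occurs,
\[
  g_a(\alpha)+g_b(\beta)=g_a(\alpha')+g_b(\beta')
  \quad\text{whenever }\alpha+\beta=\alpha'+\beta'.
\]
The patterns $(v,0;0,v)$ show that $g_a=g_b$. The patterns $(pe_n,e_n;(p+1)e_n,0)$ for $-n\le p<n$ then show that $g_a(pe_n)=p\,g_a(e_n)$. This is (ii), with $\lambda_n=g_a(e_n)$.

Finally, if $B$ is an invariant set, then the function equal to $1_B$ on $a$-edges and to $0$ on $b$-edges is an integer flow. Looking at $b$-edges shows that all its coefficients $\lambda_n$ vanish, so $1_B$ is constant. Thus the action is ergodic.
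\end{proof}

\subsection{A Chain of Open Subgroups}

Fix an action as in Proposition~\ref{prop:few}. The coefficients in (ii) are unique, so applying (ii) to $J(T)$ defines homomorphisms $\lambda_a,\lambda_b,\lambda_n\colon G\to\Z$. By (i), the numbers $|\lambda_a(T)|$ and $|\lambda_b(T)|$ are bounded by a fixed multiple of $\|J(T)\|_1$. Since the $\zeta_n$ have disjoint supports, there is a constant $K$ with
\begin{equation}\label{eq:weights}
  \sum_{n\ge1}|\lambda_n(T)|\,\|\zeta_n\|_1\le K\|T\|\quad\text{for all }T\in G.
\end{equation}

\begin{lem}\label{lem:realize}
For each $n$ there is $T_n\in G$ with $\|T_n\|\le\|\zeta_n\|_1$ and $\lambda_n(T_n)\ne0$.
\end{lem}

\begin{proof}
Replace each edge $e$ by $|\zeta_n(e)|$ parallel \emph{strands}, oriented according to the sign of $\zeta_n(e)$. The strands form a measure space $Z$ of mass $\|\zeta_n\|_1$. At each vertex as many strands arrive as leave, and matching them measurably gives a measure-preserving bijection $\pi$ of $Z$.

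Choose $Z_0\subset Z$ of positive measure whose strands have distinct initial vertices, and identify $Z_0$ with the set of those vertices. Let $T_n$ be the first return map of $\pi$ on $Z_0$, extended by the identity. Following the strands gives a route for $T_n$. By Poincar\'e recurrence, its paths use each strand in the $\pi$-saturation of $Z_0$ exactly once. Hence $\|T_n\|\le\|\zeta_n\|_1$, and $J(T_n)$ is a nonzero flow that vanishes wherever $\zeta_n$ does. By (i) and (ii), it is a nonzero multiple of $\zeta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $j\ge1$, put $\epsilon=2^{-j}$, and let $I$ be the infinite set of $n$ with $\epsilon<\|\zeta_n\|_1<2\epsilon$. Consider the increasing sequence of subgroups
\[
  H_k=\{T\in G:\lambda_n(T)=0\text{ for all }n\in I\text{ with }n\ge k\}.
\]
By~\eqref{eq:weights}, each $H_k$ contains the ball of radius $\epsilon/K$ and so is open. The same inequality shows that for a given $T$, only finitely many $n\in I$ have $\lambda_n(T)\neq0$, so the $H_k$ exhaust $G$. The elements $T_n$ with $n\in I$ lie in the ball of radius $2\epsilon$, and no $H_k$ contains them all. By Lemma~\ref{lem:chain} this ball is not coarsely bounded. As $j$ was arbitrary, no identity neighborhood is coarsely bounded.
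\end{proof}

\section{Examples: Derived Groups and Small Cancellation}

Derived $\LL^1$ full groups of aperiodic actions are connected~\cite{LM1}, so they have no proper open subgroups and Lemma~\ref{lem:chain} is of no use. We will instead apply Rosendal's criterion directly to prove the last theorem of the introduction.

\begin{customthm}{C}
There is a free ergodic action of a finitely generated group that has spectral gap and whose derived $\LL^1$ full group is not locally bounded.
\end{customthm}

We begin by describing the group and the action. Next we show that the contributions of different relators to a flow in $\cB$ behave almost like independent random variables. This forces small elements of $\cB$ to be rigid, from which the theorem follows.

\subsection{The Group}

For $k\ge1$, let $v(k)$ be the exponent of $2$ in $k$, and put
\[
  m_k=10^{4k},\qquad L_k=m_k^3+1,\qquad q_k=4^k/2^{v(k)}.
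\]
Note that $L_k$ is odd and that $q_k$ is an integer less than $m_k$. In the free group on $a,b,\sigma,\tau$, let $g_k=\tau^{-2^k}\sigma\tau^{2^k}$. Set $g_{k,j}=g_k$ for $j\le q_k$ and $g_{k,j}=1$ for $j>q_k$, and define the cyclically reduced words
\[
  w_k=\prod_{j=1}^{m_k}\big(b^{-(m_k+j)}\,a\,b^{m_k+j}\big)\big(g_{k,j}^{-1}\,a^{-1}\,g_{k,j}\big).
\]
Our groups are
\[
  \Gamma_0=\big\langle a,b,\sigma,\tau\ \big|\ w_k^{L_k},\ k\ge1\big\rangle,
  \qquad \Gamma=\Gamma_0*\langle\rho\rangle,
\]
where $\rho$ has infinite order, and $S=\{a,b,\sigma,\tau,\rho\}$.

A \emph{$k$-line} is a geodesic line in the Cayley tree of the free group on $a,b,\sigma,\tau$ that spells $\cdots w_kw_kw_k\cdots$ in one of its two directions.

\begin{lem}\label{lem:lines}
If $k\le l$, then a $k$-line and a different $l$-line overlap in a segment of length less than $|w_k|/100$. The cyclic permutations of the words $w_k^{\pm1}$, taken over all $k$, signs and starting positions, are pairwise distinct. The presentation of $\Gamma_0$ satisfies $C'(1/6)$.
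\end{lem}

\begin{proof}
Along a $k$-line the maximal powers of $b$ have length at most $2m_k$, and consecutive ones are separated by at most $2^{k+2}+3\le m_k$ letters. So any segment of length $6m_k$ contains a maximal power $b^i$ together with the letters on either side. The number $|i|=m_k+j$ determines $k$ and $j$. The letter following $b^i$ if $i<0$, or preceding it if $i>0$, is $a$ when we read $w_k$ and $a^{-1}$ when we read $w_k^{-1}$. Hence the segment determines $k$, the direction of reading and the position in $w_k$, and so it determines the line. Since $|w_k|\ge2m_k^2\ge600m_k$ and $|w_k|$ increases with $k$, all three claims follow.
\end{proof}

We use Dehn's lemma for $C'(1/6)$ presentations: a nonempty reduced word representing the identity contains more than half of a cyclic permutation of a relator or its inverse~\cite[Section V.4]{LS}. In particular $a\ne1$ in $\Gamma_0$.

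\begin{lem}\label{lem:freeproduct}
Let $u_1,\dots,u_r$ be distinct words, with $u_i$ a cyclic permutation of $w_{k_i}$. Then $u_i$ has order $L_{k_i}$ in $\Gamma_0$, and the subgroup $\langle u_1,\dots,u_r\rangle$ is the free product of the cyclic groups $\langle u_i\rangle$.
\end{lem}

\begin{proof}
A nontrivial element of the abstract free product has the form $v_1^{n_1}\cdots v_l^{n_l}$. Here each $v_j$ is some $u_i^{\pm1}$, the exponent satisfies $1\le n_j\le(L_{k_i}-1)/2$, and $v_{j+1}\ne v_j^{\pm1}$. In the tree, this word traces successive segments along lines $\ell_1,\dots,\ell_l$ with $\ell_{j+1}\ne\ell_j$. By Lemma~\ref{lem:lines}, the backtracking at each end of the $j$th segment is shorter than $|v_j|/100$. So the reduced word traces a geodesic made up of segments $I_j\subset\ell_j$ with $|v_j|/2<|I_j|\le n_j|v_j|$.

If the word is trivial in $\Gamma_0$, then some $k$-line $\ell$ meets this geodesic in a segment $I$ longer than $L_k|w_k|/2$. When $\ell\ne\ell_j$, the overlap of $I$ with $I_j$ is shorter than both $|w_k|/100$ and $|I_j|$. If $I$ contains no $I_j$, it therefore has length less than $|w_k|/50$. If it contains $I_j$, then $\ell=\ell_j$ and $I\subset I_{j-1}\cup I_j\cup I_{j+1}$, so its length is less than $(n_j+1/50)|w_k|<L_k|w_k|/2$. Both cases are contradictory.
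\end{proof}

\subsection{The Action}

For $n\ge1$, let $Y_n=(\Z/2^{n+1}\Z)\sqcup\{*_n\}$, and write $0_n$ for its zero element. Give each point of $Y_n$ the mass $\frac37 4^{-n}$, so that $Y=\bigsqcup_nY_n$ is a probability space. Let $a$ and $b$ act trivially on $Y$. On $Y_n$, let $\tau$ add $1$ and fix $*_n$, and let $\sigma$ be the transposition of $2^n$ and $*_n$. Every $w_k$ acts trivially, so this defines an action of $\Gamma_0$. Each $g_k$ acts as an involution, and
\begin{equation}\label{eq:gk}
  g_n(0_n)=*_n,\qquad g_k(0_n)=0_n\quad(k\ne n).
\end{equation}

Let $\Gamma\act X$ be the co-induced action. That is,
\[
  X=\{x\colon\Gamma\to Y : x(\gamma h)=h^{-1}x(\gamma)\text{ for all }\gamma\in\Gamma,\ h\in\Gamma_0\},
\]
with the action $(\gamma x)(\gamma')=x(\gamma^{-1}\gamma')$. Its measure $\mu$ is the product measure obtained by evaluating on coset representatives for $\Gamma/\Gamma_0$.

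\begin{lem}\label{lem:action}
The action $\Gamma\act X$ is free and has spectral gap, so it is ergodic. As a $\Gamma_0$-space, $X$ is the product $Y\times\Omega$ of $Y$ and a Bernoulli shift $\Omega$.
\end{lem}

\begin{proof}
Free factors are malnormal, so a nontrivial element of $\Gamma$ fixes at most one coset in $\Gamma/\Gamma_0$. It thus moves infinitely many independent coordinates, and its fixed set is null. Malnormality also says that $\Gamma_0$ acts freely on the nontrivial cosets. The corresponding coordinates form $\Omega$, and the coordinate $x(1)$ gives $Y$.

The subgroup $\langle\rho,a\rho a^{-1}\rangle$ is free of rank two and lies in the kernel of the retraction $\Gamma\to\Gamma_0$. So it acts freely on $\Gamma/\Gamma_0$, and its action on $X$ is a Bernoulli shift. That action has spectral gap, and hence so does the action of $\Gamma$.
\end{proof}

Write $G=[\Gamma\act X]_1$ and $D=[\Gamma\act X]_1'$. The sets $A_n=\{0_n\}\times\Omega$ and $A_n^*=\{*_n\}\times\Omega$ are invariant under $a$ and $b$. Define $T_n\in G$ by the route $c_n$ equal to $a^{q_n}$ on $A_n$, to $a^{-q_n}$ on $A_n^*$, and to $1$ elsewhere. Then
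\begin{equation}\label{eq:Tn}
  J(c_n)(\cdot,a)=q_n(1_{A_n}-1_{A_n^*}),
  \qquad
  \|T_n\|\le2q_n\mu(A_n)=\tfrac67\,2^{-v(n)} .
\end{equation}

\begin{lem}\label{lem:TninD}
Each $T_n$ belongs to the commutator subgroup of $G$.
\end{lem}

\begin{proof}
If $\gamma\in\Gamma$ preserves a set $A$, write $\gamma|_A$ for the element of $G$ equal to $\gamma$ on $A$ and to the identity elsewhere. All nontrivial orbits of $w_n|_{A_n}$ have size $L_n$. A fundamental domain for it gives an embedding of the symmetric group on $L_n$ letters into $G$ that sends an $L_n$-cycle to $w_n|_{A_n}$. As $L_n$ is odd, $w_n|_{A_n}$ lies in the commutator subgroup.

Each factor $g^{-1}a^{\pm1}g$ in the definition of $w_n$ preserves $A_n$, and its restriction to $A_n$ is conjugate in $G$ to $a^{\pm1}|_{gA_n}$. By~\eqref{eq:gk}, the class of $w_n|_{A_n}$ in the abelianization of $G$ is
\[
  m_n[a|_{A_n}]-(m_n-q_n)[a|_{A_n}]-q_n[a|_{A_n^*}]=[T_n]. \qedhere
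\]
\end{proof}

\subsection{Almost Independence}

The next lemma is a version for free products of Bowen's inequality for factors of Bernoulli shifts~\cite[Corollary 1.8]{Bowen}; see also~\cite{BGH}. We include the usual counting proof. Here $H$ denotes Shannon entropy, computed with natural logarithms.

\begin{lem}\label{lem:entropy}
Let $\Lambda=C_1*\cdots*C_r$, where $C_i$ is cyclic of finite order $l_i$. Let $f_1,\dots,f_r$ be finite-valued functions on a Bernoulli shift of $\Lambda$, with $f_i$ invariant under $C_i$. Then
\[
  \sum_iH(f_i)-H(f_1,\dots,f_r)\le\sum_i\frac{H(f_i)}{l_i}.
\]
\end{lem}

\begin{proof}
Let $M$ tend to infinity through multiples of all the $l_i$. Choose independent permutations $\pi_i$ of $\{1,\dots,M\}$, with $\pi_i$ uniform among those whose cycles all have length $l_i$. They define an action of $\Lambda$. Exposing the cycles one at a time shows that a fixed nontrivial element of $\Lambda$ fixes a given point with probability $O(1/M)$.

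Give the $M$ points independent labels from the base of the shift. Approximate $f=(f_1,\dots,f_r)$ in measure by a function of finitely many coordinates, and use that function to color the points. By Chebyshev's inequality, with probability tending to $1$ the empirical distribution of the coloring is close to the law of $f$, and for each $i$ the $i$th coordinate is constant on all but a small proportion of the cycles of $\pi_i$. Now recolor the exceptional cycles. We find that for each $\epsilon>0$, with probability tending to $1$, there is a coloring whose empirical distribution is within $\epsilon$ of the law of $f$ and whose $i$th coordinate is constant on every cycle of $\pi_i$, for all $i$.

There are at most $\exp(MH(p))$ colorings with a given empirical distribution $p$. Fix one, and let $p_i$ be the marginals of $p$. By symmetry, the probability that its $i$th coordinate is constant on the cycles of $\pi_i$ equals the proportion of colorings with distribution $p_i$ that are constant on the cycles of one fixed such permutation. This is at most $\exp(-M(1-1/l_i)H(p_i)+O(\log M))$. These events are independent, and there are only polynomially many $p$. By the union bound, some $p$ within $\epsilon$ of the law of $f$ must satisfy $H(p)\ge\sum_i(1-1/l_i)H(p_i)-o(1)$. Let $M\to\infty$ and then $\epsilon\to0$.
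\end{proof}

From now on we look only at $a$-edges. Let $B_0$ be the group of finite sums
\begin{equation}\label{eq:B0}
  z=\sum_k\partial_aw_k\cdot y_k,\qquad y_k\in\LL^1(X,\Z)\text{ invariant under }w_k,
\end{equation}
and let $B$ be its closure in $\LL^1(X,\Z)$. The $a$-coordinate of every element of $\cB$ lies in $B$. Indeed, $\partial_a$ is additive on $\mathcal{N}$, and
\[
  \partial_a(g^{-1}w_k^{L_k}g)=(\partial_aw_k)(1+w_k+\cdots+w_k^{L_k-1})g .
\]

We have $\partial_aw_k=\sum_p\varepsilon_ph_p$, where $p$ runs over the $2m_k$ occurrences of $a^{\pm1}$ in $w_k$. For an occurrence $w_k=uau'$ we have $\varepsilon_p=1$ and $h_p=u'$. For an occurrence $w_k=ua^{-1}u'$ we have $\varepsilon_p=-1$ and $h_p=a^{-1}u'$. Two observations will be needed.
\begin{itemize}
\item The words $h_pw_kh_p^{-1}$ are distinct cyclic permutations of $w_k$. This follows from Lemma~\ref{lem:lines}, since no $a$ in $w_k$ is next to an $a^{-1}$.
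\item If $\varepsilon_p=1$, then $h_p$ acts trivially on $Y$. If $\varepsilon_p=-1$ and $p$ lies in the $j$th term of the product defining $w_k$, then $h_p$ acts on $Y$ as $g_{k,j}$.
\end{itemize}
We write $\E$ for integration over $\Omega$.

\begin{lem}\label{lem:indep}
Let $z$ be as in~\eqref{eq:B0}. For all $\eta\in Y$ and $\theta\in\R$,
\[
  \Big|\,\E\,e^{i\theta z(\eta,\cdot)}-\prod_k\prod_p\E\,e^{i\theta\varepsilon_p\,y_k(h_p^{-1}\eta,\,\cdot)}\Big|<\frac1{100}.
\]
\end{lem}

\begin{proof}
The function $e^{i\theta z(\eta,\cdot)}$ is the product of the functions
\[
  f_{k,p}(\omega)=\exp\big(i\theta\varepsilon_p\,y_k(h_p^{-1}\eta,h_p^{-1}\omega)\big),
\]
whose expectations are the factors in the statement. Since $w_k$ acts trivially on $Y$, the function $f_{k,p}$ is invariant under $h_pw_kh_p^{-1}$. By Lemma~\ref{lem:freeproduct}, the finitely many such elements that are involved generate a free product of cyclic groups, and $\Omega$ is a Bernoulli shift for this subgroup.

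Round each $f_{k,p}$ to the nearest root of unity of order dividing $m_k^2$. This changes each of the two quantities being compared by at most $\sum_k2m_k\pi/m_k^2<10^{-3}$. By Lemma~\ref{lem:entropy}, the relative entropy of the joint law of the rounded functions with respect to the product of their laws is at most
\[
  \sum_k\frac{2m_k\log(m_k^2)}{L_k}<4\cdot10^{-7}.
\]
By Pinsker's inequality, the $\ell^1$ distance between these two laws is less than $10^{-3}$. The three errors add up to less than $1/100$.
\end{proof}

\subsection{Sums of Small Flows}

Call $z\in B$ \emph{$n$-small} if both $\E|z(0_n,\cdot)|$ and $\E|z(*_n,\cdot)|$ are less than $q_n/50$.

\begin{lem}\label{lem:small}
If $z$ is a sum of at most $n$ elements of $B$ that are $n$-small, then $\E|z(0_n,\cdot)-q_n|\ge q_n/4$.
\end{lem}

\begin{proof}
The hypothesis on the summands is open and the conclusion is closed, so we may assume that the summands lie in $B_0$. Write $m=m_n$, $q=q_n$ and $\theta=\pi/q$. Given an expression~\eqref{eq:B0} for an element $z\in B_0$, put
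\[
  \xi=e^{i\theta y_n(0_n,\cdot)},\qquad \xi^*=e^{i\theta y_n(*_n,\cdot)},\qquad
  \phi=\E\,\xi,\qquad \phi^*=\E\,\xi^* .
\]
Let $\Pi$ and $\Pi^*$ be the products in Lemma~\ref{lem:indep} for $\eta=0_n$ and $\eta=*_n$. The $m$ occurrences of $a$ in $w_n$ give
\[
  |\Pi|\le|\phi|^m,\qquad|\Pi^*|\le|\phi^*|^m .
\]
By~\eqref{eq:gk}, the factors of $\Pi$ with $k\ne n$ come in complex conjugate pairs. Among those with $k=n$, there are $m$ equal to $\phi$, another $m-q$ equal to $\overline{\phi}$, and $q$ equal to $\overline{\phi^*}$. Therefore
\begin{equation}\label{eq:phase}
  \Pi=P\cdot\big(\phi\,\overline{\phi^*}\big)^q\quad\text{for some real number }P\ge0 .
\end{equation}

Suppose first that $z$ is itself $n$-small. Then $\E\,e^{i\theta z(\eta,\cdot)}$ is within $\pi/50$ of $1$ for both choices of $\eta$, so $\Pi$ and $\Pi^*$ are within $1/10$ of $1$. It follows that $|\phi|\ge2^{-1/m}\ge1-1/m$, whence
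\[
  \E|\xi-\phi|^2=1-|\phi|^2\le2/m .
\]
Some value $\alpha$ of $\xi$ is thus within $\sqrt{2/m}$ of $\phi$. With $\Delta=3/\sqrt m$, we get $\E|\xi-\alpha|\le\Delta$. In the same way, some value $\alpha^*$ of $\xi^*$ satisfies $\E|\xi^*-\alpha^*|\le\Delta$. Our parameters were chosen so that
\[
  2nq\Delta\le6n\,4^n/100^n<1 .
\]
Because $y_n$ is integer-valued, $\alpha$ and $\alpha^*$ are $(2q)$th roots of unity, and $(\alpha\,\overline{\alpha^*})^q=\pm1$. This number is within $2q\Delta<1$ of $(\phi\,\overline{\phi^*})^q$, which has positive real part by~\eqref{eq:phase}. Hence $(\alpha\,\overline{\alpha^*})^q=1$.

Now let $z$ be a sum of at most $n$ such elements, and add their expressions~\eqref{eq:B0}. The functions $\xi$ and $\xi^*$ for $z$ are the products of those for the summands. So they are within $n\Delta$ in $\LL^1$ of unimodular constants $\beta$ and $\beta^*$ with $(\beta\,\overline{\beta^*})^q=1$. Thus $(\phi\,\overline{\phi^*})^q$ is within $2nq\Delta<1$ of $1$, and~\eqref{eq:phase} shows that $\Pi$ has nonnegative real part. By Lemma~\ref{lem:indep} and the equality $e^{i\theta q}=-1$,
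\[
  \frac{99}{100}\le\big|\E\,e^{i\theta z(0_n,\cdot)}+1\big|\le\frac{\pi}{q}\,\E|z(0_n,\cdot)-q| .
\]
The lemma follows, since $0.99/\pi>1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:action}, it remains to show that $D$ is not locally bounded. Fix $j\ge0$, put $\epsilon=\frac37\,2^{-j}$, and let $I$ be the infinite set of $n$ with $v(n)=j$. For $n\in I$ we have $q_n\mu(A_n)=\epsilon$, so an element of $B$ is $n$-small as soon as its absolute value has integral less than $\epsilon/50$ over $A_n\cup A_n^*$. By Lemma~\ref{lem:TninD} and~\eqref{eq:Tn}, the elements $T_n$ with $n\in I$ lie in the closed ball of radius $2\epsilon$ in $D$. We claim that they do not form a coarsely bounded subset of $D$. As $j$ is arbitrary, this will prove the theorem.

Suppose otherwise, and apply Lemma~\ref{lem:criterion} in $D$ with $U=\{T\in D:\|T\|<\epsilon/50\}$. We obtain a finite set $F\subset D$ and $N\in\N$ such that each $T_n$ with $n\in I$ is a product of at most $N$ elements of $F\cup U$. Fix a shortest route for every element of $F\cup U$. By Lemma~\ref{lem:J}, the $a$-coordinate of the flow of each of these routes lies in $B$. For elements of $U$ it is $n$-small for all $n\in I$. For elements of $F$ it is $n$-small for all large $n\in I$, because $F$ is finite and $\mu(A_n\cup A_n^*)\to0$.

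The route $c_n$ is therefore the product of at most $N$ of these routes and one closed route $c$. The length of $c$ is at most a constant $R$ that does not depend on $n$. Partition $X$ into $N'=\lfloor50R/\epsilon\rfloor+1$ sets, on each of which $|c|$ has integral less than $\epsilon/50$. Restricting $c$ to these sets, and extending by the empty word, writes $c$ as a product of $N'$ closed routes. The $a$-coordinates of their flows lie in $B$ and are $n$-small.

So for all large $n\in I$, the function $J(c_n)(\cdot,a)$ is a sum of at most $N+N'$ elements of $B$ that are $n$-small. By~\eqref{eq:Tn} it is equal to $q_n$ on $A_n$. When $n\ge N+N'$, this contradicts Lemma~\ref{lem:small}.
\end{proof}

\end{document}
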